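\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\def\D{\mathscr{D}}
\def\cH{\mathcal{H}}
\def\Gnd{\mathcal{G}_{n,d}}
\def\bp{\mathbf{p}}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step #1:} \emph{#2}}

\title[Hamilton cycles in random regular graphs]{On the discrepancy of Hamilton cycles\\ in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a random $d$-regular graph, with $d\ge4$ fixed, every $2$-factor can be turned into a Hamilton cycle by changing $o(n)$ edges. Hence, simultaneously for all bounded edge weights, the heaviest Hamilton cycle attains the value of the linear relaxation up to $o(n)$. We deduce that the discrepancy of Hamilton cycles has a phase transition where the independence ratio crosses $1/4$: it is at most $2$ for $3\le d\le 11$, and linear for every $d\ge13$.
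\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Discrepancy theory measures how unevenly a two-coloring must split some member of a given set system; see Beck and Chen \cite{BC}. Our set systems consist of spanning subgraphs. For a graph $G$, a labeling $f$ of its edges and a subgraph $H$, let $f(H)$ be the sum of the labels on $H$. The discrepancy of the family $\cH$ of Hamilton cycles of $G$ is
\[
\D(G,\cH):=\min_{f:E(G)\to\{-1,1\}}\ \max_{H\in\cH}|f(H)|.
\]

Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS} considered such questions for spanning trees of $K_n$. Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} extended them to general host graphs. They proved that minimum degree $(3/4+c)n$ forces $\D(G,\cH)$ to be linear in $n$, and that $3/4$ cannot be lowered. They also showed that the spanning trees of a random cubic graph have linear discrepancy, and pointed to expansion, rather than density, as the cause of large discrepancy.

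For spanning trees this was confirmed by Gishboliner, Krivelevich and Michaeli \cite{GKM1}, who expressed the discrepancy of every $3$-connected graph, up to a constant factor, through its balanced separators. For Hamilton cycles, the dense theorem was extended to more colors \cite{FHLT,GKM1} and given a stability version \cite{CRX}, and binomial random graphs were treated in \cite{GKM2,BCL}. In all these results on Hamilton cycles the average degree tends to infinity.

Here we deal with bounded degrees. Let $\Gnd$ be the uniform distribution on the $d$-regular graphs with vertex set $[n]$. Robinson and Wormald \cite{RW} proved that for fixed $d\ge3$ such a graph is Hamiltonian asymptotically almost surely (a.a.s.).

Expansion alone turns out not to be enough. If $I$ is an independent set and exactly the edges meeting $I$ get label $-1$, then every Hamilton cycle has sum $n-4|I|$. With $|I|=n/4$ this is the extremal example of \cite{BCJP}. Our first theorem says that in random regular graphs it is the only obstruction. We write $\alpha(G)$ for the independence number.

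\begin{theorem}\label{thm:disc}
Let $d\ge4$ be fixed and $G\in\Gnd$. Then a.a.s.
\[
\frac{n-4\alpha(G)}{7d}-o(n)\ \le\ \D(G,\cH)\ \le\ \max\{n-4\alpha(G),\,2\}.
\]
\end{theorem}

The ratio $\alpha(G)/n$ converges in probability to a constant $\alpha_d$ \cite{BGT}. Estimates for $\alpha_d$ locate the transition to within one degree.

\begin{corollary}\label{cor:degrees}
Let $d$ be fixed and $G\in\Gnd$. Then a.a.s.\ $\D(G,\cH)\le2$ if $3\le d\le 11$, and $\D(G,\cH)=\Theta(n)$ if $d\ge13$.
\end{corollary}

Theorem~\ref{thm:disc} follows from a result which gives the optimum for every labeling. A \emph{fractional $2$-factor} is a vector $x\in[0,1]^{E(G)}$ whose sum over the edges at each vertex is $2$. Let $\mathrm{LP}(f)$ be the maximum of $\sum_e f(e)x_e$ over these vectors. No Hamilton cycle has weight above $\mathrm{LP}(f)$.

\begin{theorem}\label{thm:LP}
Let $d\ge4$ be fixed and $G\in\Gnd$. Then a.a.s., for all $f:E(G)\to[-1,1]$ simultaneously,
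\[
\max_{H\in\cH}f(H)=\mathrm{LP}(f)-O\Big(\frac{n\log\log n}{\log n}\Big).
\]
\end{theorem}

So on almost all $d$-regular graphs, the simplest relaxation of the traveling salesman problem is asymptotically exact, even if the weights are chosen after seeing the graph. For independent random weights on $K_n$, Frieze \cite{Frieze} proved that the optimal tour and the optimal $2$-factor have asymptotically the same length. Applied to the indicator functions of the color classes, Theorem~\ref{thm:LP} also gives the largest color bias of a Hamilton cycle, up to $o(n)$, in every coloring with any number of colors.

The reason behind both theorems is our main result.

\begin{theorem}\label{thm:main}
For every $d\ge4$ there is a constant $C$ such that a.a.s.\ $G\in\Gnd$ has the following property. For every spanning subgraph $F$ with maximum degree at most $2$ and with $k$ components, there is a Hamilton cycle $H$ with
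\[
|E(H)\,\triangle\, E(F)|\le C\big(k\log(en/k)+\log^4n\big).
\]
In particular, every $2$-factor of $G$ differs from a Hamilton cycle in $O(n\log\log n/\log n)$ edges.
\end{theorem}

\subsection*{Remark}
The difficulty is that $F$ may depend on $G$ in an arbitrary way. The moment method of \cite{RW} gives no control over exponentially many choices of $F$, and the known robust methods, such as \cite{CEGKO,DMMPS}, need a large degree. We use the fact that $F$ carries only $O(n)$ bits, while a linear number of edges of $G$ carry order $n\log n$ bits. This strengthens the union bound over subgraphs used, for example, by Lee and Sudakov \cite{LS}. With it, and with P\'osa's rotations \cite{Posa}, we reach a $2$-factor all of whose cycles have linear length. The growth of the rotation sets comes from local sparsity, in the spirit of Frieze and Pittel \cite{FP}.

The cycles are then merged by a chain of switches. This device is a version of the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy (see \cite[Section~4]{Muy}), and building a switch from an even cycle goes back to Hyde, Morrison, M\"uyesser and Pavez-Sign\'e \cite{HMMP}. The main new step is to make the router meet every cycle. We attach it along edges that are kept hidden while the $2$-factor is being constructed.

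\subsection*{Notation}
Two graphs are \emph{$j$-close} if their edge sets differ in at most $j$ edges. We write $N_F(S)$ for the set of vertices with an $F$-neighbor in $S$; it may meet $S$. Isolated vertices count as paths. Distances are taken in $G$ unless another graph is named. From now on $d\ge4$ is fixed, $G\in\Gnd$, and $n$ is large. Implied constants depend only on $d$ unless we say otherwise.

\subsection*{Structure of the paper}
Section~\ref{sec:prop} collects the properties of $G$ that we need. In Section~\ref{sec:long} we find $2$-factors with long cycles, and in Section~\ref{sec:ham} we prove Theorem~\ref{thm:main}. The results on weights and discrepancy are derived in Section~\ref{sec:disc}.

\section{Properties of random regular graphs}\label{sec:prop}

Let $\ell=\lceil(\log\log n)^2\rceil$, and call a cycle \emph{tiny} if its length is at most $10\ell$.

\begin{lemma}\label{lem:basic}
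There is $\beta=\beta(d)>0$ such that a.a.s.\ the following hold.

\emph{(i)} Every nontrivial eigenvalue of $G$ has absolute value at most $d-1/2$. In particular, at least $|S|/4$ edges leave any set $S$ with $|S|\le n/2$.

\emph{(ii)} Every set $S$ with $|S|\le\beta n$ spans at most $(1+\frac1{100d})|S|$ edges.

\emph{(iii)} There are at most $\sqrt n$ cycles of length at most $\frac13\log_{d-1}n$. Any two tiny cycles are at distance more than $200\ell$. The number of even cycles of length at most $\ell$ exceeds any given constant.
\end{lemma}

Part (i) is Friedman's theorem \cite{Friedman}. The other parts are standard first moment estimates, together with the Poisson limit law for short cycles; see \cite{HLW,W99}. By (iii), only $o(n)$ vertices are within distance $O(\ell)$ of a tiny cycle, and any family of vertex-disjoint cycles has $O(n/\log n)$ members.

The next lemma says that hidden edges cannot be guessed. A \emph{system} in a multigraph is a set of vertex-disjoint ordered paths, either all of the form $wv$ or all of the form $vww'v'$. The edges $wv$ and $w'v'$ are \emph{hidden}. The \emph{base} of a path is $w$ or $(w,w')$, and its \emph{tip} is $v$ or $(v,v')$, respectively. The \emph{view} of a system consists of the multigraph without the hidden edges, the set of bases, and the set of tips. A \emph{guess} is a set of base--tip pairs. A pair is \emph{true} if its base and tip come from the same path.

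\begin{lemma}\label{lem:guess}
For all $C,\varepsilon>0$ there is $\delta>0$ with the following property. Assign to every view at most $C^n$ guesses, each of size at most $\delta n^2$. Then a.a.s., for every system in $G$, each guess assigned to its view contains fewer than $\varepsilon n$ true pairs.
\end{lemma}

\begin{proof}
Let $N$ be the number of simple $d$-regular graphs on $[n]$. By the configuration model there are at most $C_1^nN$ loopless $d$-regular multigraphs on $[n]$, and each has at most $C_1^n$ systems, where $C_1=C_1(d)$. Group all pairs (multigraph, system) by their view. If a view has $m$ bases, its group has $m!$ members, one for each bijection from the bases to the tips. Let $s=\lceil\varepsilon n\rceil$. For a given guess $Q$, the proportion of bijections with at least $s$ true pairs in $Q$ is zero if $s>m$, and otherwise at most
\[
\binom{|Q|}{s}\frac{(m-s)!}{m!}\le\frac{|Q|^s}{(s!)^2}\le\Big(\frac{e^2\delta}{\varepsilon^2}\Big)^{\varepsilon n},
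\]
provided that $e^2\delta<\varepsilon^2$. So the conclusion fails for at most $(CC_1^2)^n(e^2\delta/\varepsilon^2)^{\varepsilon n}N$ graphs. This is $o(N)$ if $\delta$ is small.
\end{proof}

\begin{corollary}\label{cor:guess}
For all $C,\varepsilon>0$ there is $\delta>0$ with the following property. Assign to every graph on $[n]$ at most $C^n$ graphs, each with at most $\delta n^2$ edges. Then a.a.s., for every $M\subseteq E(G)$, each graph assigned to $G-M$ contains fewer than $\varepsilon n$ edges of $M$.
\end{corollary}

\begin{proof}
Any $\varepsilon n$ edges of $M$ contain a matching $M_1$ of size at least $\varepsilon n/(2d)$, and $G-M$ is one of at most $2^{dn}$ spanning subgraphs of $G-M_1$. Apply Lemma~\ref{lem:guess} to the system $M_1$.
\end{proof}

In our applications a guess is computed by a fixed rule from the visible data and from \emph{advice} taking at most $C^n$ values, such as a bounded number of subgraphs of the visible graph. Guesses that come out too large are discarded. We use only boundedly many rules, none depending on $G$. We therefore assume that $G$ satisfies Lemma~\ref{lem:basic}, and the two statements above for all these rules.

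\section{$2$-factors with long cycles}\label{sec:long}

Let $r=1000d$. A vertex of a subgraph $G'\subseteq G$ is \emph{low} if its degree in $G'$ is less than $d$. We call $G'$ \emph{thin} if, for every low vertex $y$,
\begin{itemize}
\item $y$ has degree $d-1$, and the ball of radius $r$ around $y$ in $G'$ induces a tree in $G'$;
\item this ball contains at most one other low vertex, which is then adjacent to $y$ in $G'$.
\end{itemize}
Thus any vertex is within $G'$-distance $r/2$ of at most two low vertices.

\begin{lemma}\label{lem:repair}
There are constants $\rho,\gamma,C>0$ such that a.a.s.\ the following holds. Let $G'\subseteq G$ be thin, with $e(G')\ge e(G)-\rho n$. Let $F$ be a spanning subgraph of $G'$ with maximum degree at most $2$, with no cycle shorter than $\gamma n$, and with $k\le\gamma n$ path components. Then $F$ is $Ck\log(en/k)$-close to a $2$-factor of $G'$ with no cycle shorter than $\gamma n$.
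\end{lemma}

\begin{proof}
We choose $\rho$, an auxiliary constant $\xi$, and $\gamma$ in this order, each sufficiently small in terms of $d$ and the previous ones.

A \emph{packing} is a spanning subgraph of $G'$ with maximum degree at most $2$ and no cycle shorter than $\gamma n$. Its \emph{holes} are its vertices of degree at most $1$. A pair of distinct holes is \emph{closable} if no path of the packing shorter than $\gamma n$ joins them. Since $\sum_{j\le k}\log(n/j)\le k\log(en/k)$, it suffices to show for $k\ge1$ that some packing with more edges is $C\log(n/k)$-close to $F$. Suppose there is none.

Greedily choose a set $M$ of $\lceil\rho n\rceil$ edges of $G'$ outside $F$, at distance more than $3r$ from each other, from the low vertices of $G'$, and from the tiny cycles. Then $G''=G'-M$ is thin.

\begin{claim}\label{cl:reach}
There is $C_1=C_1(d,\xi)$ such that the following holds for $j=C_1\log(n/k)$. Let $F_0\subseteq G''$ be a packing with $k$ paths, and let $z$ be a hole of $F_0$. Suppose that no packing with more edges is $(j+1)$-close to $F_0$. Then for all but $O(\xi n)$ vertices $w$ of $G''$, the pair $\{z,w\}$ is closable in some packing in $G''$ which has $k$ paths and is $j$-close to $F_0$.
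\end{claim}

We first finish the proof, taking $C=2C_1+1$. Apply the claim to $F$ and any of its holes. Then apply it to each resulting packing and its hole $w$. Let $Q$ be the set of pairs of vertices of $G''$ which are not closable in any packing in $G''$ that has $k$ paths and is $2j$-close to $F$. We get $|Q|=O(\xi n^2)$. The set $Q$ is computed from $G-M$ with advice $G''$ and $F$. By Corollary~\ref{cor:guess} with $\varepsilon=\rho$, some edge of $M$ is not in $Q$. Adding it to the corresponding packing gives a packing with more edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:reach}]
Let $J=E(G'')\setminus E(F_0)$. Each vertex of $G''$ lies in at least two edges of $J$, except that a low vertex may lie in only one.

Let $v$ be a hole of a packing $F'$, and let $vu\in J\setminus E(F')$. A \emph{rotation} adds $vu$ and deletes an edge $uu'$ of $F'$, so that the result is a packing. We call $u$ the \emph{pivot} and $u'$ the \emph{new hole}. If $F'+vu$ is not a packing, then some rotation adding $vu$ exists. Indeed, if $u$ is on the path of $F'$ ending at $v$, let $u'$ be the neighbor of $u$ towards $v$. Otherwise $u$ has degree $2$, and either neighbor will do. If $u$ has degree $2$ and its $F'$-distance from $v$ is at least $\gamma n$, then both neighbors give rotations.

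Let $R_0$ consist of the holes of $F_0$ other than $z$, together with $z$ if it is isolated. Then $k\le|R_0|\le2k$. Put $F_v=F_0$ for $v\in R_0$. We obtain $R_{t+1}$ from $R_t$ by adding each $u'\notin R_t$ which is the new hole of a rotation of $F_v$ at $v$, for some $v\in R_t$. For each such $u'$ we fix one such rotation, call its result $F_{u'}$, and call $v$ the \emph{parent} of $u'$. The vertex $z$ is a hole of every $F_v$. We will run this search for $O_\xi(\log(n/k))$ rounds. So, for large $C_1$, no $F_v$ can be enlarged by an edge to a packing.

We have the following form of P\'osa's lemma:
\begin{equation}\label{eq:posa}
\text{if $v\in R_t$ and $vu\in J$, then $u$ is an ancestor of $v$ or $u\in N_{F_0}(R_{t+1})$.}
\end{equation}
Suppose that $u$ is not an ancestor of $v$. If $u$ was a pivot on the way to $v$, then on the first such occasion it lost an edge $uu'$ of $F_0$, and $u'\in R_t$. Otherwise $u$ has the same edges in $F_v$ as in $F_0$, and a rotation adding $vu$ gives an $F_0$-neighbor of $u$ in $R_{t+1}$.

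\Step{1}{If $|R_{t+1}|\le\beta n/3$, then $|R_{t+r}|\ge(1+\frac1{3d})|R_t|$.}

We first bound the number $\nu$ of low vertices in $R_t$. Let $y$ be one of them. Start a walk at $y$, or at its low neighbor if that is an ancestor of $y$. From the current vertex $v\in R_s$, take an unused edge $vu\in J$. If $u\in N_{F_0}(R_{s+1})$, continue along an edge of $F_0$ to $R_{s+1}$. Otherwise $u\in R_s$ by \eqref{eq:posa}, and $u$ becomes the current vertex. The walk does not backtrack. It could get stuck only by entering a low vertex in the second way, which thinness and the choice of the start exclude. After $r/8$ rounds we have found $r/8$ vertices of $R_{t+r}$ within $G''$-distance $r/2$ of $y$. Hence $\nu\le16|R_{t+r}|/r$.

Let $A=N_{F_0}(R_{t+1})$ and $S=R_{t+1}\cup A$, so $|S|\le3|R_{t+1}|\le\beta n$. Suppose that $a$ edges of $J$ have both ends in $R_t$, and $b$ have exactly one. Then $a+b/2\ge|R_t|-\nu/2$. By \eqref{eq:posa}, all these edges lie in $S$. Each of the first $a$ has an end in $A$, since two vertices cannot be ancestors of each other. So $|A\cap R_t|\ge a/d$. Moreover, $S$ spans at least $|S\setminus R_{t+1}|+|A\cap R_{t+1}|/2$ edges of $F_0$. Therefore
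\[
e(S)-|S|\ge a+b+\frac a{2d}-|R_{t+1}|\ge\Big(1+\frac1{2d}\Big)\Big(|R_t|-\frac\nu2\Big)-|R_{t+1}|.
\]
By Lemma~\ref{lem:basic}(ii), the left side is at most $\frac3{100d}|R_{t+1}|$. Thus $(1+\frac1{2d})|R_t|\le(1+\frac1{25d})|R_{t+r}|$, which completes Step 1.

\medskip
Let $t_0$ be the last time with $|R_{t_0}|\le\xi n$. By Step 1, $t_0=O(\log(n/k))$. Also, for some $T=T(d,\xi)$ there is a time $t$ with $t_0<t\le t_0+T$ such that
\[
|R_t|\ge\beta n/3\qquad\text{and}\qquad|R_{t+1}\setminus R_t|\le\xi n.
\]
Fix this $t$ and write $R=R_t$. For $v\in R$, let $X_v$ consist of the holes of $F_0$, the ancestors of $v$, the pivots on the way to $v$, and the vertices within $F_v$-distance $\gamma n+1$ of $v$ or $z$. Then $|X_v|\le5\gamma n$. A pair $(v,u)$ with $v\in R$ and $vu\in J$ is \emph{bad} if $u\in X_v$, and \emph{good} otherwise.

\Step{2}{There are at most $4\xi n$ bad pairs.}

Let $E_0$ be the set of edges added by the rotations fixed for the vertices of $R_{t_0}$, so $|E_0|\le\xi n$. An edge outside $E_0$ which is added on the way to $v\in R$ is a \emph{late edge} of $v$. It is added in one of the last $T$ rotations. If $vu$ is itself a late edge of $v$, then $u$ is an ancestor at most $T$ generations above $v$. In that case $v$ lies on an odd closed walk of length at most $2T+1$, so it is close to a tiny cycle. This happens for $o(n)$ pairs.

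Suppose there are more than $4\xi n$ bad pairs. Then for at least $\xi n$ of them, $vu$ is neither in $E_0$ nor a late edge of $v$. Put each edge of $J\setminus E_0$ into a set $M'$ independently with probability $1/(2T)$. Say that such a pair \emph{survives} if $M'$ contains $vu$ but no late edge of $v$. This has probability at least $1/(4T)$. So for some $M'$, at least $\xi n/(8T)$ edges of $M'$ come from surviving pairs.

For a surviving pair $(v,u)$, all rotations leading to $v$ take place in $G-M'$. Take as advice $F_0$, $z$, and the pivot and parent of each vertex on these sequences of rotations. The advice has at most $C_2^n$ values, with $C_2=C_2(d)$. It determines the sets $X_v$ for these vertices, and so the graph of all pairs $vu$ with $u\in X_v$. This graph has at most $5\gamma n^2$ edges and contains $\xi n/(8T)$ edges of $M'$. For small $\gamma$ this contradicts Corollary~\ref{cor:guess}.

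\Step{3}{The good pairs reach almost every vertex.}

Let $P$ be the set of all $u$ for which some pair $(v,u)$ is good. For such a pair, $u$ has the same two edges in $F_v$ as in $F_0$, and both rotations adding $vu$ are possible. After either of them, the new hole $u'$ forms a closable pair with $z$. To see this, consider a path from $u'$ to $z$ in the new packing. Either it lies in $F_v$, or it contains the edge $vu$ and a path of $F_v$ from $u'$ to $v$ or to $u$. In each case its length is at least $\gamma n$. So $N_{F_0}(P)\subseteq R_{t+1}$, and it remains to show that $N_{F_0}(P)$ misses only $O(\xi n)$ vertices of $G''$.

At least $(d-2)|R|$ pairs $(v,u)$ have $v\in R$ and $vu\in E(G)\setminus E(F_0)$, and all but $O(\rho n)$ of them are good. Each $u\in P$ is in at most $d-2$ such pairs, and has two $F_0$-neighbors in $R_{t+1}$. Hence
\[
|R|-O(\rho n)\le|P|\le|R_{t+1}|\le|R|+\xi n .
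\]
Counting also the edges of $F_0$ at $P$, we find at least $d|R|-O(\rho n)$ adjacent pairs in $R\times P$. With $x=|R|/n$, the expander mixing lemma and Lemma~\ref{lem:basic}(i) give
\[
dx\le dx^2+(d-\tfrac12)x(1-x)+O(\sqrt\rho),
\]
that is, $x(1-x)=O(\sqrt\rho)$. Since $x\ge\beta/3$ and $\rho$ is small, the set $U=V(G'')\setminus R$ has at most $\beta n/3$ vertices.

Now let $A=N_{F_0}(U)$ and $S=U\cup A$, so $|S|\le\beta n$. Call a vertex \emph{exceptional} if it is a hole of $F_0$, lies in $R_{t+1}\setminus R$, or is in a bad pair. There are $O(\xi n)$ of these. If $u\in A$ has a $J$-neighbor $v\in R$, then either $(v,u)$ is bad or $u$ has an $F_0$-neighbor in $U\cap R_{t+1}$. So, away from the exceptional vertices, all $J$-neighbors of a vertex of $A$ lie in $U$.

Consequently, a low vertex of $A$ which is not within distance $r$ of an exceptional vertex starts a path of length $r/2$ in $S$, alternating between $J$ and $F_0$. Thus $A$ has at most $4|S|/r+O(\xi n)$ low vertices, and $S$ spans at least $|A|-2|S|/r-O(\xi n)$ edges of $J$. It also spans at least $|U|+|A\setminus U|/2-O(\xi n)$ edges of $F_0$. Since $|A|\ge\max\{|U|,|A\setminus U|\}-O(\xi n)$, we obtain
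\[
e(S)\ge\Big(\frac54-\frac2r\Big)|S|-O(\xi n).
\]
By Lemma~\ref{lem:basic}(ii), $|U|\le|S|=O(\xi n)$.

A vertex of $G''$ outside $P$ has a $J$-neighbor in $U$ or is in a bad pair, so there are $O(\xi n)$ such vertices. A vertex outside $N_{F_0}(P)$ is isolated in $F_0$ or adjacent to one of them. This proves the claim.
\end{proof}

\section{Hamilton cycles near a $2$-factor}\label{sec:ham}

Let $\rho$ and $\gamma$ be as in Lemma~\ref{lem:repair}. Fix a $2$-factor $F$ of $G$ with no cycle shorter than $\gamma n$, and a large constant $B=B(d)$.

Cut the cycles of $F$ into \emph{blocks} of $B$ consecutive edges. Discard the remainders and the blocks within distance $200\ell$ of a tiny cycle. Then $m=(1-o(1))n/B$ blocks remain. Extend each edge $ww'$ of these blocks to a path $vww'v'$ whose end edges are not in $F$. Each of these paths is within distance $10r$ of $O(1)$ others. Haxell's theorem \cite{Haxell} states that a graph of maximum degree $\Delta$ whose vertices are split into classes of size at least $2\Delta$ has an independent transversal. So we can choose one path for each block, with pairwise distances more than $10r$. We call the chosen paths \emph{sockets}. They form a system. Let $M$ be its set of hidden edges. We regard the bases as edges of $F$.

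A set $Z$ is a \emph{router} for $K$ given tips if it can be partitioned into $K$ paths of $G-M$, called \emph{strands}, whose pairs of ends are these tips, and which have the following property. If a $2$-regular graph contains the strands, and each of its cycles contains a strand, then it can be turned into a single cycle by deleting and adding edges of $(G-M)[Z]$.

\begin{lemma}\label{lem:router}
Let $K\ge2$ be fixed and $n$ large. For any $K$ sockets at pairwise distance more than $100\ell$, there is a router $Z$ for their tips such that $|Z|=o(\log^3n)$, $Z$ is disjoint from all bases, and $G-M-Z$ is thin.
\end{lemma}

\begin{proof}
Let the tips be $(v_j,v_j')$. Take even cycles $\Gamma_1,\dots,\Gamma_{K-1}$ of length at most $\ell$. Their vertices, and the vertices $v_j,v_j'$, are called \emph{ports}. We will join the ports in pairs by disjoint paths.

Write one of the cycles as $s,x_0,\dots,x_h,s',y_h,\dots,y_0$, and join $x_i$ to $y_i$ for $1\le i\le h$. Together with these connections, one perfect matching of the cycle forms an $s$--$y_0$ path and an $x_0$--$s'$ path. The other forms an $s$--$x_0$ path and a $y_0$--$s'$ path. In both cases the two paths cover the cycle and its connections. Use the first matching on every cycle. Join the remaining ports so that the $j$th strand starts at $v_j$, runs through the $x_0$--$s'$ path of $\Gamma_{j-1}$ (if $j>1$), then through the $s$--$y_0$ path of $\Gamma_j$ (if $j<K$), and ends at $v_j'$.

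This gives a router. Indeed, for $j=1,\dots,K-1$ in turn, change to the other matching of $\Gamma_j$ if its two paths currently lie on different cycles. Each change merges two cycles, and in the end all vertices of the strands lie on one cycle.

It remains to find the connections. Let $G_0$ be obtained from $G$ by deleting all vertices within distance $2r$ of a socket or a tiny cycle. Every remaining vertex loses at most one neighbor, so $G_0$ has minimum degree at least $3$. At least $|S|/8$ edges of $G_0$ leave any set $S$ containing at most half of its vertices. For $|S|\le\beta n$ this follows from Lemma~\ref{lem:basic}(ii). For larger $S$ it follows from Lemma~\ref{lem:basic}(i), as $B$ is large. Let $L=\lceil\log^2n\rceil$. By Cheeger's inequality, the lazy random walk on $G_0$ has transition probabilities satisfying, for some $c>0$,
\begin{equation}\label{eq:walk}
P_i(x,y)=O(e^{-c\ell})\ \text{ for } i\ge\ell,\qquad P_i(x,y)=\Theta(1/n)\ \text{ for } i\ge L/3 .
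\end{equation}
By reversibility, $\sum_xP_i(x,y)\le2$ for all $i$ and $y$.

From each port take a \emph{stem}, that is, a path of length $2r+1$ leading directly away from its cycle or socket. It ends in $G_0$. The \emph{core} is the union of the stems, the cycles $\Gamma_j$ and the $K$ sockets. For each pair of ports to be joined, with stems ending at $a$ and $b$, independently take a lazy walk $a=W_0,\dots,W_L=b$ in $G_0$, conditioned on its ends. A time $i$ is \emph{inner} if $\ell\le i\le L-\ell$.

By \eqref{eq:walk}, $\Pr(W_i=x)=O(e^{-c\ell})$ for all $x$ and all inner $i$. For $i<j$ we have
\[
\Pr(W_i=x,\ W_j=x')=\frac{P_i(a,x)\,P_{j-i}(x,x')\,P_{L-j}(x',b)}{P_L(a,b)}.
\]
Suppose that $j-i\ge\ell$ and that $i$ or $j$ is inner. Some factor in the numerator has time at least $L/3$, and it cancels the denominator. If this is an end factor, bound the middle factor by $O(e^{-c\ell})$. Otherwise bound in this way an end factor belonging to an inner time. Summing the remaining end factor over all $x,x'$ at distance at most $2r$ gives $\Pr(\mathrm{dist}(W_i,W_j)\le2r)=O(e^{-c\ell})$.

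The core has size $O(K\ell)$, and there are $O(K\ell)$ walks. By a union bound we can fix the walks so that the following holds.
\begin{itemize}
\item[$(*)$] If $i$ is inner, then a vertex within distance $2r$ of $W_i$ is not in the core, is not on another walk, and is visited by this walk only at times within $\ell$ of $i$.
\end{itemize}
Replace each walk by a shortest $a$--$b$ path among its edges. Together with the stems, these paths are our connections. They are disjoint: by $(*)$, a common vertex would be reached from two different ports in at most $\ell+2r+1$ steps, creating a tiny cycle through a stem. Let $Z$ be the vertex set of the cycles $\Gamma_j$ and the connections. Then $|Z|=O(K\ell L)$, and $Z$ avoids the bases.

Let $Z^+$ be the union of $Z$ and the $K$ sockets. Any two vertices of $Z^+$ at distance at most $2r$ are joined in $G[Z^+]$ by a path of length at most $4\ell$. If one of them is visited at an inner time, this follows from $(*)$ and the choice of shortest paths. Otherwise both are joined in $G[Z^+]$ to the same cycle or socket by paths of length at most $\ell+2r+1$.

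The only tiny cycles meeting $Z^+$ are the $\Gamma_j$. Hence no path or cycle of length between $2$ and $2r$ starts and ends in $Z^+$ and has all its other vertices outside $Z^+$. Also, $Z$ is at distance more than $2r$ from all other sockets and tiny cycles. The low vertices of $G-M-Z$ are the neighbors of $Z$ and the remaining vertices of sockets. By these facts each of them loses just one edge, and its ball of radius $r$ in $G-M-Z$ is a tree. Two of them lie in such a ball only if they are the ends of a base. So $G-M-Z$ is thin.
\end{proof}

Removing a router damages $F$, and the repair may rearrange its cycles in a way we do not control. However, the repair needs to know only the tips, so it cannot steer a long cycle away from the corresponding bases.

\begin{lemma}\label{lem:merge}
A.a.s.\ every $2$-factor $F$ of $G$ with no cycle shorter than $\gamma n$ is $O(\log^4n)$-close to a Hamilton cycle.
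\end{lemma}

\begin{proof}
Let $K$ be a large constant, chosen below. Call a set $\bp$ of $K$ tips \emph{admissible} if there are
\begin{itemize}
\item a router $Z$ for $\bp$, disjoint from all bases, with $|Z|\le\log^3n$, and
\item a $2$-factor of $G-M-Z$ which has no cycle shorter than $\gamma n$ and is $\log^4n$-close to $F$.
\end{itemize}
For admissible $\bp$, let $Z(\bp)$ and $F(\bp)$ be the first such pair in some fixed order. These depend only on $\bp$, $F$ and the view of the system of sockets.

Choose $K$ sockets independently and uniformly, with tips $p_1,\dots,p_K$ and bases $e_1,\dots,e_K$. Let $\bp=\{p_1,\dots,p_K\}$. With probability $1-o(1)$ the sockets are at pairwise distance more than $100\ell$. Then $\bp$ is admissible, by Lemma~\ref{lem:router} and by Lemma~\ref{lem:repair} applied to $F-Z$ in $G-M-Z$. Below, every event concerning $F(\bp)$ includes the condition that $\bp$ is admissible.

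We show that with positive probability $F(\bp)$ contains every $e_i$, and every cycle of $F(\bp)$ contains some $e_i$. This suffices. Replace each $e_i=ww'$ by the hidden edge $wv$, the strand from $v$ to $v'$, and the hidden edge $v'w'$. The result is a $2$-factor of $G$ in which each cycle contains a strand, and the router turns it into a Hamilton cycle.

\Step{1}{The probability that some $e_i$ is not in $F(\bp)$ is at most $1/10$.}

For a tip $p$ and a base $e$, let $\varphi(p,e)=\Pr(e\notin F(\bp)\mid p_1=p)$. This is computed from the view with advice $F$. Since $\sum_e\varphi(p,e)\le\log^4n$, the guess $\{\varphi>1/\log n\}$ has size $o(n^2)$. By Lemma~\ref{lem:guess} it contains at most $m/(50K)$ true pairs. So $\Pr(e_1\notin F(\bp))\le1/(50K)+o(1)$, and the same holds for each $e_i$.

\Step{2}{The probability that some cycle of $F(\bp)$ contains no $e_i$ is at most $1/10$.}

Let $\theta=\gamma/100$ and $\tau=1/(\gamma\theta K)$. For a tip $p$ and a base $e$, put
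\[
\psi(p,e)=\Pr\big(e\text{ lies on a cycle of }F(\bp)\text{ containing none of }e_2,\dots,e_K\ \big|\ p_1=p\big).
\]
As $F(\bp)$ has at most $1/\gamma$ cycles, at most $1/\gamma$ of the $e_i$ can be alone on their cycle. By symmetry, the average of $\psi$ over the true pairs is at most $1/(\gamma K)$. So all but $\theta m$ true pairs have $\psi\le\tau$.

The function $\psi$ depends on the hidden edges, through $e_2,\dots,e_K$. But by Hoeffding's inequality there is a list of $\lceil\log^2n\rceil$ choices of the last $K-1$ sockets whose empirical frequency $\hat\psi$ satisfies $|\hat\psi-\psi|\le\tau$ for all pairs $(p,e)$. The function $\hat\psi$ is computed from the view, with $F$ and this list as advice. For large $n$ the advice has at most $2^{(d+1)n}$ values, whatever the constant $K$ is.

Let $\delta$ be given by Lemma~\ref{lem:guess} for $C=2^{d+1}$ and $\varepsilon=\theta/(2B)$. It does not depend on $K$. Call a base $e$ \emph{light} if fewer than $\delta m$ tips $p$ have $\hat\psi(p,e)\le2\tau$. The pairs $(p,e)$ with $e$ light and $\hat\psi(p,e)\le2\tau$ form a guess of size at most $\delta n^2$. So at most $\theta m$ of them are true, and therefore at most $2\theta m$ bases are light. For every other base $e$, at least $\delta m$ tips satisfy $\psi(p,e)\le3\tau$.

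Choose $K_0$ with $(1-\delta)^{K_0}\le\theta$, and then $K\ge K_0$ so large that $3K_0\tau\le\theta$. Let $e$ be a uniform base, independent of the chosen sockets. Let $\mathcal L$ be the event that $e$ lies on a cycle of $F(\bp)$ containing none of $e_1,\dots,e_K$. With probability at least $1-3\theta$, some $i\le K_0$ has $\psi(p_i,e)\le3\tau$. For each $i$, the definition of $\psi$ and symmetry give
\[
\Pr\big(\mathcal L\text{ and }\psi(p_i,e)\le3\tau\big)\le3\tau .
\]
Hence $\Pr(\mathcal L)\le3\theta+3K_0\tau\le4\theta$.

On the other hand, a cycle of $F(\bp)$ has length at least $\gamma n$, and consists of $O(\log^4n)$ segments of $F$ and single edges. So it contains at least $\gamma m/2$ whole blocks, and as many bases. The probability in Step 2 is therefore at most $(2/\gamma)\Pr(\mathcal L)\le8/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k>\gamma n$, then for large $C$ any Hamilton cycle will do, and one exists by \cite{RW}. Otherwise delete one edge from each cycle of $F$, apply Lemma~\ref{lem:repair} with $G'=G$, and then apply Lemma~\ref{lem:merge}. The last assertion holds because a $2$-factor has $O(n/\log n)$ cycles.
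\end{proof}

\section{Discrepancy of Hamilton cycles}\label{sec:disc}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
Let $x$ be an extreme point of the polytope of fractional $2$-factors which attains $\mathrm{LP}(f)$. Consider the edges with $0<x_e<1$. No vertex lies in exactly one of them, and by extremality their incidence vectors are linearly independent. So they form vertex-disjoint odd cycles, on which $x_e=1/2$.

Keep the edges with $x_e=1$, and from each of these odd cycles take the heaviest of its maximum matchings. By averaging, this loses at most $1/2$ in weight for each cycle. The resulting spanning subgraph $F$ has maximum degree at most $2$, has $O(n/\log n)$ components, and satisfies $f(F)\ge\mathrm{LP}(f)-O(n/\log n)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
For the upper bound, use the labeling from the introduction, with an independent set whose size is as close to $n/4$ as possible. This works in every Hamiltonian graph.

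For the lower bound, fix $f:E(G)\to\{-1,1\}$ and let $t=\max\{\mathrm{LP}(f),\mathrm{LP}(-f)\}$. By Theorem~\ref{thm:LP} it suffices to prove that $n-4\alpha(G)\le7dt$. Put $s=dt/2$.

The constant vector $2/d$ is a fractional $2$-factor, so $|f(G)|\le s$. Let $z\in[-1,1]^{E(G)}$ have sum zero at every vertex. As $d\ge4$, both vectors $\frac2d(1\pm z)$ are fractional $2$-factors, so $\sum_ef(e)z_e\le s$. By linear programming duality there is $a:V(G)\to\mathbb R$ with
\begin{equation}\label{eq:dual}
\sum_{uv\in E(G)}|f(uv)-a(u)-a(v)|\le s.
\end{equation}
Call an edge \emph{exact} if its term vanishes. Since $G$ is connected and not bipartite, its incidence matrix has rank $n$. So we can take $a$ to be a minimizer of the sum which is determined by the equations of its exact edges. Then every component of the spanning subgraph of exact edges contains an odd cycle, and therefore $a(v)\in\frac12+\mathbb Z$ for all $v$. The terms of \eqref{eq:dual} are thus integers, and at most $s$ edges are not exact.

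Let $V_+$ and $V_-$ be the sets where $a\in\frac12+2\mathbb Z$ and $a\in-\frac12+2\mathbb Z$, respectively. No edge between them is exact. Negating $f$ and $a$ if necessary, we may assume that $|V_-|\le n/2$. Then $|V_-|\le4s$ by Lemma~\ref{lem:basic}(i).

Let $I=\{v:a(v)\le-3/2\}$. An exact edge with label $-1$ either meets $I$ or has $a=-1/2$ at both ends, in which case it lies in $V_-$. At least $dn/4-s/2$ edges have label $-1$. Hence
\[
d|I|\ge\frac{dn}4-\frac s2-s-2ds.
\]
No edge inside $I$ is exact, so $\alpha(G)\ge|I|-s\ge n/4-7s/2$. This gives $n-4\alpha(G)\le14s=7dt$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degrees}]
By Theorem~\ref{thm:disc}, whose upper bound also holds for $d=3$, we need only compare $\alpha_d$ with $1/4$.

For $d\ge14$, the first moment bound of Bollob\'as \cite{Bol} gives $\alpha_d<1/4$: the expected number of independent sets of density $1/4$ has exponential rate $0.5623\ldots-d\cdot0.04247\ldots<0$. The interpolation bound of Lelarge and Oulamara \cite{LO} gives $\alpha_{13}\le0.2466$; see \cite[Table~1]{GH}. For $3\le d\le10$, Wormald \cite{W95} proved that $\alpha_d>0.257$.

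For $d=11$ we improve the bound $0.246775$ of Gerencs\'er and Harangi \cite{GH}. Consider the tree-indexed Markov independent set $I$ of the $11$-regular tree with density $\mu\approx0.234916$. In it, a neighbor of a vertex outside $I$ is outside $I$ with probability $p=(1-2\mu)/(1-\mu)$. They prove that $I$ is a typical process. Consequently, the density of any independent set obtained from $I$ by a local randomized rule is a lower bound for $\alpha_{11}$.

A vertex outside $I$ is \emph{free} if it has no neighbor in $I$. It is \emph{private} if it has exactly one, its \emph{owner}. The free vertices induce finite trees, since $10p^{10}<1$. Adding the larger color class of each tree gives the density of \cite{GH}, at least
\[
\mu+(1-\mu)p^{11}\,\frac{1+(1-p^{10})^{11}}2>0.24677 .
\]

Now give the vertices of $I$ independent uniform labels in $[0,1]$. A private vertex with owner $v$ is \emph{usable} if none of its neighbors is free, or is a private vertex whose owner has at least two private neighbors and a larger label than $v$. Replace each $v\in I$ that has at least two usable neighbors by these neighbors. The set remains independent.

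Given that $v\in I$ has label $y$, its neighbors are usable independently, each with probability
\[
q(y)=p^{10}\big(1-p^{10}-(1-y)\kappa\big)^{10},\qquad\kappa=10(1-p)p^9\big(1-(1-p^{10})^{10}\big).
\]
The expected gain at $v$ is $g(q(y))$, where $g(q)=11q-1+(1-q)^{11}$. This is convex in $y$, and $q(1/2)>0.01725$. So the density increases by at least $\mu\,g(0.01725)>0.0036$, and $\alpha_{11}>0.2503$.
\end{proof}

\noindent{\bf Remark.} Two cases remain open. For $d=12$, Theorem~\ref{thm:disc} reduces the problem to deciding whether $\alpha_{12}$ exceeds $1/4$; the bounds in \cite{GH} are $0.2364<\alpha_{12}<0.2569$. For $d=3$ we expect Theorems~\ref{thm:LP} and~\ref{thm:main} to hold, but we have not proved them. In a cubic graph most vertices have a single edge outside the $2$-factor, so the sets of rotations in Section~\ref{sec:long} need not grow.

\end{document}
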